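\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\overline{\psi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}
\title{Global well-posedness at the critical exponent for the nonlocal Fokker--Planck equation of the adaptive biasing force method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fokker--Planck equation of the adaptive biasing force method on the torus $\T^n$ is globally well posed for every force in $L^n$ and every initial probability measure. Uniqueness holds among all nonnegative distributional solutions. The solution is smoothed at the rate of the heat kernel and, for a potential in $W^{1,n}$, converges exponentially fast to equilibrium. The exponent $n$ is optimal: in $W^{1,p}$ with $p<n$ uniqueness can fail and, for a scalar reaction coordinate, there may be no solution at all. The main tool is a Harnack-type bound on the conditional densities.
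\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

This paper deals with the nonlocal \emph{Fokker--Planck} equation
\begin{equation}\label{fp}
\left\{
\begin{aligned}
\partial_t\psi&=\dv\big(b\,\psi+\beta^{-1}\nabla\psi\big)-\dv_x(\phi_\psi\psi)&&\text{in }(0,\infty)\times\T^n,\\
\psi(0)&=\psi_0&&\text{in }\T^n.
\end{aligned}
\right.
\end{equation}
Here $\T=\R/\mathbb Z$ and $n=m+k$ with $m,k\geq1$. Points of $\T^n$ are written $z=(x,y)\in\T^m\times\T^k$, the force $b=(b^x,b^y)$ is a given vector field, and
\begin{equation}\label{phi}
\phi_\psi(t,x)=\frac{1}{\op(t,x)}\int_{\T^k}b^x(x,y)\psi(t,x,y)\,dy,\qquad \op(t,x)=\int_{\T^k}\psi(t,x,y)\,dy,
\end{equation}
with $\phi_\psi=0$ where $\op=0$. After a rescaling of $t$ and $b$, we take $\beta=1$ throughout. The equation then reads
\[
\partial_t\psi-\Delta\psi=\dv J(\psi),\qquad J(\psi):=\big(b-(\phi_\psi,0)\big)\psi .
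\]

When $b=\nabla V$, equation \eqref{fp} describes the law of the adaptive biasing force (ABF) process, which is used in molecular dynamics to compute the free energy of the reaction coordinate $x$. The conditional expectation $\phi_\psi$ is the running estimate of the mean force (see \cite{LRS}).
\medskip

The closest earlier work is that of Alrachid, Leli\`evre and Talhouk \cite{ALT}. They prove global existence, uniqueness and regularity for $m=1$ and $b=\nabla V$ with $V\in C^2$, when $\psi_0\in W^{s,p}$, $p>n$, $1+n/p<s<2$, and $\op_0>0$. For the same potentials, Jourdain, Leli\`evre and Roux \cite{JLR} obtain existence for any initial law, and uniqueness when $\psi_0\in L^2$ and $\inf\op_0>0$. Long-time convergence of regular solutions is proved in \cite{LRS}. It is extended in \cite{LMM} to $m\geq1$ and, under a smallness condition, to non-gradient forces of class $C^1$.

More recently, well-posedness has been established for related conditional McKean--Vlasov equations whose coefficients are bounded, of linear growth, or sub-Gaussian \cite{Arn,CLP,HR,SZ}. The relative entropy method of \cite{Arn,SZ} also yields uniqueness for \eqref{fp} when $b$ is bounded, so our concern is with singular forces. Drifts of critical integrability have been studied for linear equations \cite{Kry} and for convolution nonlinearities \cite{RZZ}. We know of no such result for the nonlinearity \eqref{phi}.
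\medskip

Our notion of solution asks only that the equation make sense. Notice that $\int|J(\psi)|\,dy\leq2\int|b|\psi\,dy$ when $\psi\geq0$.

\begin{definition}[Weak solution]\label{def}
Let $0<T\leq\infty$. A weak solution on $(0,T)$ is a weakly continuous curve $(\psi(t))_{0<t<T}$ of probability measures on $\T^n$, having a density for almost every $t$, such that $b\psi\in L^1_{\rm loc}((0,T)\times\T^n)$ and the equation in \eqref{fp} holds in the sense of distributions. It has initial datum $\psi_0$ if $\psi(t)\to\psi_0$ weakly as $t\to0$.
\end{definition}

We work under two hypotheses:
\begin{align*}
[\mathcal H_1]&\quad\psi_0\text{ is a probability measure on }\T^n,\\
[\mathcal H_2]&\quad b\in L^n(\T^n,\R^n).
\end{align*}
We write $q'=q/(q-1)$. The first main result is the following.

\begin{theorem}\label{main}
Assume $[\mathcal H_1]$ and $[\mathcal H_2]$. There is a weak solution $\psi$ on $(0,\infty)$ with initial datum $\psi_0$, and every weak solution on an interval $(0,T)$ with this datum is a restriction of $\psi$. Moreover, for $1\leq q<\infty$, one has $\psi\in C((0,\infty),L^q(\T^n))$ and the following hold, with $C$ independent of $\psi_0$.
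\begin{itemize}
\item[(i)] For $t>0$, $0<\delta\leq\min(t,1)$ and almost every $x$,
\begin{equation}\label{har}
\|\psi(t,x,\cdot)\|_{L^q(\T^k)}\leq C\,\delta^{-\frac{k}{2q'}}\,\op(t+\delta,x).
\end{equation}
\item[(ii)] For $t>0$, $\|\psi(t)\|_{L^q(\T^n)}\leq C\min(t,1)^{-\frac n{2q'}}$.
\item[(iii)] If $b_j\to b$ in $L^n$ and $\psi_{0,j}\to\psi_0$ weakly, then the corresponding solutions converge to $\psi$ in $C([t_1,t_2],L^q(\T^n))$ for all $0<t_1<t_2<\infty$.
\end{itemize}
\end{theorem}

As in the earlier papers, we rely on the fact that the marginal is known in advance \cite{LRS,JLR,ALT}.

\begin{proposition}\label{diff}
If $\psi$ is a weak solution with initial datum $\psi_0$, then $\op(t)=\rho(t):=\e^{t\Delta}\op_0$. In particular, $\op$ is smooth and positive for $t>0$.
\end{proposition}

The difficulty is that $\rho$ has no useful lower bound as $t\to0$, so that $\phi_\psi$ may be much more singular than $b$. Estimate \eqref{har} bounds $\phi_\psi$ in terms of the growth of $\rho$ in time. In the uniqueness proof, this growth is compensated by using a negative power of $\rho$ as a weight. To reach all weak solutions we also exploit their sign, through an estimate of Bogachev, Krylov and R\"ockner \cite{BKR}.
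\medskip

The second result concerns regularity and long-time behaviour.

\begin{theorem}\label{reg}
Let $\psi$ be the solution given by Theorem~\ref{main}. The following hold with constants independent of $\psi_0$.
\begin{itemize}
\item[(i)] If $b\in L^p$ with $p>n$, then Theorem~\ref{main}(i) and (ii) also hold for $q=\infty$.
\item[(ii)] If $b\in C^\alpha$ with $\alpha>0$ not an integer, then $\sup_{t\geq t_1}\|\psi(t)\|_{C^{1+\alpha}}\leq C(t_1)$ for every $t_1>0$.
\item[(iii)] If $b=\nabla V$ with $V\in W^{1,n}(\T^n)$, then there is $\lambda>0$ such that
\[
\|\psi(t)-\psi_\infty\|_{L^1}\leq C\e^{-\lambda t}\quad\text{for }t>0,\qquad\psi_\infty:=\frac{\e^{-V}}{\int_{\T^k}\e^{-V}dy}.
\]
\end{itemize}
\end{theorem}

For $V\in C^2$, item (ii) gives the $W^{s,p}$ bounds ($s<2$) and the compactness in $C^1$ of \cite[Theorem~2]{ALT} for $t\geq t_1$, now uniformly over all initial measures. The last result shows that the exponent in $[\mathcal H_2]$ cannot be lowered, even for gradient forces.

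\begin{theorem}\label{sharp}
Let $b=\nabla V$.
\begin{itemize}
\item[(i)] Let $m=1$ and $1\leq p<n$. There is $V\in W^{1,p}(\T^n)$, smooth outside one point, for which no weak solution exists on any interval $(0,T)$, whatever the initial datum.
\item[(ii)] Let $m\geq1$. There is $V\in\bigcap_{p<n}W^{1,p}(\T^n)$ for which there are two distinct weak solutions on $(0,\infty)$ with initial datum $\delta_0$.
\end{itemize}
\end{theorem}

Thus the equation of \cite{ALT} is well posed for all $V\in W^{1,p}$ if and only if $p\geq n$, whether one considers smooth positive data or all probability measures. For $m\geq2$, our proof of optimality uses a Dirac mass, and we do not determine the best exponent for smooth data.
\medskip

Section~\ref{not} collects notation and linear estimates, and Section~\ref{marg} treats the marginal and the nonlocal term. Existence is proved in Section~\ref{exi}. Uniqueness is proved in Section~\ref{uni}, which completes the proof of Theorem~\ref{main}. Theorems~\ref{reg} and~\ref{sharp} are proved in Sections~\ref{long} and~\ref{cex}.

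\section{Notations and preliminaries}\label{not}

Functions and measures on tori are identified with periodic ones, and $\|\cdot\|_q$ is the $L^q$ norm over a period. For a function $f$ on $\T^n$ we write
\[
[f]_q(x):=\|f(x,\cdot)\|_{L^q(\T^k)}.
\]
We set
\[
\sigma:=\frac k{2n},\qquad\nu:=\frac m{2n}=\frac12-\sigma,\qquad\omega:=[b]_n\in L^n(\T^m).
\]
We fix a nondecreasing function $\eta$ on $(0,1]$ with $\eta(0^+)=0$ such that
\[
\|\omega\|_{L^n(B(x_0,h))}\leq\eta(h)\qquad\text{for all }x_0\in\R^m,\ 0<h\leq1 .
\]
The same $\eta$ works for the mollifications of $b$, and one $\eta$ can be chosen for all $b$ in a compact subset of $L^n$. Unless stated otherwise, constants $C,c>0$ depend only on $m$, $k$, $\eta$ and the exponents involved.

Let $g_\tau(x)=(4\pi\tau)^{-m/2}\e^{-|x|^2/4\tau}$, and let $*$ denote convolution on $\R^m$. The heat kernel is a product of kernels in $x$ and in $y$. Hence the inequalities of Minkowski and Young give, for $0<\tau\leq1$ and $1\leq q_0\leq q\leq\infty$,
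\begin{align}
[\e^{\tau\Delta}f]_q&\leq C\tau^{-\frac k{2q'}}\,g_\tau*[f]_1,\label{k1}\\
[\dv\e^{\tau\Delta}F]_q&\leq C\tau^{-\frac12-\frac k2(\frac1{q_0}-\frac1q)}\,g_{2\tau}*[F]_{q_0},\label{k2}
\end{align}
with $C=C(m,k)$. In \eqref{k1}, $f$ may be a positive measure, with $[f]_1$ its marginal. When $1/q_0-1/q=1/n$, the power in \eqref{k2} is $\tau^{\nu-1}$. We also note that
\begin{equation}\label{k3}
g_{2\tau}(x)\,\e^{|x|^2/16\tau}=2^{m/2}g_{4\tau}(x).
\end{equation}

A weak solution satisfies, for $0<t_0<t<T$ and smooth $f$,
\begin{gather}
\int f\,d\psi(t)-\int f\,d\psi(t_0)=\int_{t_0}^t\!\int\big(\psi\Delta f-J(\psi)\cdot\nabla f\big),\label{wf}\\
\psi(t)=\e^{(t-t_0)\Delta}\psi(t_0)+\int_{t_0}^t\dv\e^{(t-s)\Delta}J(\psi(s))\,ds.\label{duh}
\end{gather}
The last integral converges absolutely in $L^1$ for almost every $t$. One may take $t_0=0$ when $J(\psi)$ is integrable up to $t=0$.

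We use the following classical facts on $\partial_tu=\Delta u+\dv(Bu)$, where $B(t,z)$ is bounded and measurable. By Duhamel's formula and Gronwall's lemma, a solution that is bounded in $L^1$ is determined by its initial datum. By Aronson's estimates \cite{Aro}, if this datum is a probability measure, then $u$ is continuous and strictly positive for $t>0$. If the datum is bounded, then $u$ is bounded on bounded time intervals.

Finally, for $f$ on $\T^m$ and $0<\delta\leq1$, we define
\[
\K_\delta f:=\int_0^\delta\tau^{\nu-1}g_{4\tau}*f\,d\tau,\qquad
\|f\|_{r,\delta}:=\sup_{x_0}\delta^{-\frac m{2r}}\|f\|_{L^r(B(x_0,\sqrt\delta))}.
\]
The next two lemmas are proved in \ref{app}. The second is a quantitative form of a result of \cite{BKR}.

\begin{lemma}\label{hls}
Let $n'<r<\infty$ and $0<\tau\leq\delta\leq1$. Then
\begin{align}
\|\K_\delta(\omega f)\|_{r,\delta}&\leq C\eta(\sqrt\delta)\,\|f\|_{r,\delta},\label{p1}\\
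\|g_{4\tau}*(\omega f)\|_\infty&\leq C\eta(\sqrt\delta)\,\tau^{-\nu}(\delta/\tau)^{\frac m{2r}}\|f\|_{r,\delta}.\label{p2}
\end{align}
\end{lemma}

\begin{lemma}\label{abp}
Let $B\subset\R^n$ be a ball of radius $h$, and $2B$ the concentric ball of radius $2h$. Let $u,F,H\in L^1(2B)$ satisfy $u\geq0$ and $\Delta u+\dv F+H=0$ in the sense of distributions. Then
\[
\|u\|_{L^{n'}(B)}\leq C(n)\int_{2B}\big(h^{-1}u+|F|+h|H|\big).
\]
\end{lemma}

\section{Diffusion equation and nonlocal term}\label{marg}

\begin{proof}[Proof of Proposition~\ref{diff}]
By \eqref{phi}, the $x$-component of $J(\psi)$ has zero integral in $y$. Taking $f=f(x)$ in \eqref{wf} shows that $\op$ solves the heat equation. Its weak limit at $t=0$ is $\op_0$, and this determines its Fourier coefficients.
\end{proof}

We regard $\rho(t)=\e^{t\Delta}\op_0$ as defined for all $t>0$, and we put
\[
R(t,x):=t^{m/2}\rho(t,x)=(4\pi)^{-m/2}\int_{\R^m}\e^{-|x-\xi|^2/4t}\,\op_0(d\xi).
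\]
The first inequality below is the classical parabolic Harnack inequality.

\begin{lemma}\label{Rlem}
For $0<s<t$, $0<\delta\leq t$ and $0<a<1$,
\begin{align}
R(s,x')&\leq R(t,x)\,\e^{|x-x'|^2/4(t-s)},\label{R1}\\
R(t+a\delta/2,x)&\leq R(t,x)^{1-a}R(t+\delta,x)^a.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{R1} follows from $\frac{|x-\xi|^2}t\leq\frac{|x'-\xi|^2}s+\frac{|x-x'|^2}{t-s}$. In particular, $R$ is nondecreasing in time. Define $t_a$ by $\frac1{t_a}=\frac{1-a}t+\frac a{t+\delta}$. H\"older's inequality bounds $R(t_a,x)$ by the right-hand side of \eqref{R2}, and $t_a-t=\frac{at\delta}{t+(1-a)\delta}\geq\frac{a\delta}2$.
\end{proof}

On each fibre, the nonlocal term obeys the same H\"older inequality as the linear term $b\psi$.

\begin{lemma}\label{flux}
Let $\psi\geq0$, $n'\leq q\leq\infty$ and $1/\tilde q=1/q+1/n$. Then $[J(\psi)]_{\tilde q}\leq2\omega\,[\psi]_q$.
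\end{lemma}

\begin{proof}
Fix $x$ with $0<[\psi]_q(x)<\infty$. H\"older's inequality gives $[b\psi]_{\tilde q}\leq\omega[\psi]_q$ and
\begin{equation}\label{phib}
|\phi_\psi|\leq\omega\,[\psi]_{n'}/[\psi]_1 .
\end{equation}
The function $\alpha\mapsto\log[\psi]_{1/\alpha}$ is convex. The numbers $1/n'$ and $1/\tilde q$ lie in $[1/q,1]$ and their sum is $1+1/q$. Hence $[\psi]_{n'}[\psi]_{\tilde q}\leq[\psi]_1[\psi]_q$, and so $[\phi_\psi\psi]_{\tilde q}\leq\omega[\psi]_q$.
\end{proof}

\section{A-priori estimates and global existence}\label{exi}

\subsection{Universal bound on the conditional densities}

\begin{proposition}\label{apr}
Let $b$ be bounded and let $\psi_0$ be a smooth positive probability density. There is a weak solution on $(0,\infty)$ with datum $\psi_0$ that satisfies \eqref{har} for all $q<\infty$, with $C=C(m,k,q,\eta)$. For any $p>n$, it also satisfies \eqref{har} for $q=\infty$, with $C=C(m,k,p,\|b\|_p)$.
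\end{proposition}

\begin{proof}
\textbf{First step: construction.} For signed $\psi$, set $\hat J(\psi)=(b-(\phi_{|\psi|},0))\psi$. With $\phi_i=\phi_{|\psi_i|}$, we have $|\phi_i|\leq\|b\|_\infty$ and
\[
[\psi_1]_1(\phi_1-\phi_2)=\int(b^x-\phi_2)(|\psi_1|-|\psi_2|)\,dy .
\]
Thus $\hat J$ is globally Lipschitz on $L^1(\T^n)$. Picard iteration gives a solution $\psi\in C([0,\infty),L^1)$ of \eqref{duh} with $t_0=0$ and $\hat J$ in place of $J$. It solves a linear equation with bounded drift. It is therefore positive, continuous for $t>0$, and bounded on bounded time intervals, and it is a weak solution.

\textbf{Second step: a recursive inequality.} Fix $T\geq1$. For $0<\delta\leq1$, let
\[
M_{q,\delta}(x):=\sup_{\delta\leq t\leq T}\ \delta^{\frac k{2q'}}\,\frac{[\psi(t)]_q(x)}{\rho(t+\delta,x)} .
\]
Since $\rho\geq\min\psi_0>0$, these functions are bounded uniformly in $\delta$. We need a bound that is independent of $\psi_0$, $T$ and $\|b\|_\infty$.

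Let $n'\leq q\leq\infty$, $1/\tilde q=1/q+1/n$, $q_1\in[\tilde q,q]$ and $\theta=\frac k2(\frac1{q_1}-\frac1q)$. For $\delta\leq t\leq T$, we use \eqref{duh} with $t_0=t-\delta/8$. By \eqref{k1} and \eqref{R1},
\[
[\e^{(\delta/8)\Delta}\psi(t_0)]_{q_1}\leq C\delta^{-\frac k{2q_1'}}\rho(t)\leq C\delta^{-\frac k{2q_1'}}\rho(t+\delta).
\]
Let $s=t-\tau$ with $0<\tau\leq\delta/8$. Then $s\geq\delta/2$ and $\tau+\delta/2\geq4\tau$, so Lemma~\ref{flux} and \eqref{R1} give
\begin{align*}
[J(\psi(s))]_{\tilde q}(x')&\leq C\delta^{-\frac k{2q'}}(\omega M_{q,\delta/2})(x')\,\rho(s+\delta/2,x')\\
&\leq C\delta^{-\frac k{2q'}}(\omega M_{q,\delta/2})(x')\,\rho(t+\delta,x)\,\e^{|x-x'|^2/16\tau}.
\end{align*}
Using \eqref{k2} and \eqref{k3}, we obtain
\begin{equation}\label{rec}
M_{q_1,\delta}\leq C+C\int_0^\delta\tau^{\nu-1}(\tau/\delta)^\theta\,g_{4\tau}*(\omega M_{q,\delta/2})\,d\tau .
\end{equation}

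\textbf{Third step: conclusion.} Take first $q_1=q$ and any $r\in(n',\infty)$. By \eqref{p1} and the inequality $\|\cdot\|_{r,\delta}\leq C\|\cdot\|_{r,\delta/2}$,
\[
\|M_{q,\delta}\|_{r,\delta}\leq C+C\eta(\sqrt\delta)\,\|M_{q,\delta/2}\|_{r,\delta/2}.
\]
Choose $\delta_0$ such that $C\eta(\sqrt{\delta_0})\leq1/2$. The supremum of the left-hand side over $\delta\leq\delta_0$ is finite, hence it is at most $2C$.

Now let $1\leq q_1<\infty$. Choose $q\geq n'$ with $\tilde q\leq q_1<q$, so that $\theta>0$, and then $r>n'$ with $m/(2r)<\theta$. By \eqref{rec}, \eqref{p2} and the bound just proved, for $\delta\leq\delta_0$,
\[
M_{q_1,\delta}\leq C+C\int_0^\delta(\tau/\delta)^{\theta-\frac m{2r}}\,\frac{d\tau}\tau\leq C .
\]

For $q_1=q=\infty$, we use instead $\|\K_\delta\omega\|_\infty\leq C\delta^{\nu-m/(2p)}\|b\|_p$, where the exponent is positive. Then \eqref{rec} gives $\|M_{\infty,\delta}\|_\infty\leq C+\frac12\|M_{\infty,\delta/2}\|_\infty$ for $\delta\leq\delta_0$, with a suitable $\delta_0$, and we conclude as before.

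The range $\delta_0<\delta\leq\min(t,1)$ follows from the case $\delta=\delta_0$, because $\rho(t+\delta_0)\leq2^{m/2}\rho(t+\delta)$ by \eqref{R1}.
\end{proof}

\subsection{Global existence}

\begin{lemma}\label{comp}
Let $b_j\to b$ in $L^n$ and $\psi_{0,j}\to\psi_0$ weakly. Let $\psi_j$ be corresponding weak solutions on $(0,\infty)$ that satisfy \eqref{har} for all $q<\infty$, with constants independent of $j$. Then a subsequence converges in $C([t_1,t_2],L^q)$, for all $q<\infty$ and $0<t_1<t_2<\infty$, to a weak solution with force $b$ and datum $\psi_0$. This solution satisfies Theorem~\ref{main}(i) and (ii).
\end{lemma}

\begin{proof}
Take $\delta=\min(t,1)$ in \eqref{har} and use $\|\rho_j(t+\delta)\|_q\leq C\delta^{-m/(2q')}$. This gives the bound of Theorem~\ref{main}(ii) for $\psi_j$. In particular, the fluxes $J_j$ satisfy
\begin{equation}\label{J1}
\|J_j(t)\|_1\leq2\|b_j\|_n\|\psi_j(t)\|_{n'}\leq C\min(t,1)^{-1/2}.
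\end{equation}
By \eqref{duh}, $\|\psi_j(t)-\e^{h\Delta}\psi_j(t-h)\|_1\leq C(t_1)\sqrt h$ for $t\geq t_1$ and small $h$. For fixed $h$, the functions $\e^{h\Delta}\psi_j(t-h)$ are uniformly bounded and uniformly Lipschitz on $[t_1,t_2]\times\T^n$, by \eqref{wf} and \eqref{J1}. Hence $(\psi_j)$ is relatively compact in $C([t_1,t_2],L^1)$, and by interpolation in $C([t_1,t_2],L^q)$.

Let $\psi$ be the limit of a diagonal subsequence. For $t>0$, $\rho_j(t)\to\rho(t)>0$ uniformly. Therefore the conditional expectations converge to $\phi_\psi(t)$ in $L^{3/2}(\T^m)$, and $J_j(t)\to J(\psi(t))$ in $L^1$. By \eqref{J1} and dominated convergence, \eqref{wf} with $t_0=0$ passes to the limit. So do the estimates.
\end{proof}

Apply Proposition~\ref{apr} and Lemma~\ref{comp} to $b_j=\e^{\Delta/j}b$ and $\psi_{0,j}=\e^{\Delta/j}\psi_0$. This gives the following.

\begin{proposition}\label{exist}
Under $[\mathcal H_1]$ and $[\mathcal H_2]$, there is a weak solution on $(0,\infty)$ with datum $\psi_0$ that belongs to $C((0,\infty),L^q)$ and satisfies Theorem~\ref{main}(i) and (ii) for all $q<\infty$, with $C=C(m,k,q,\eta)$. If $b\in L^p$ with $p>n$, these two estimates also hold for $q=\infty$.
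\end{proposition}

\section{Uniqueness}\label{uni}

In this section $a:=1/(4n)$, and $r>n'$ is fixed so close to $n'$ that
\begin{equation}\label{ar}
a+\frac1{r'}<\frac2n\qquad\text{and}\qquad\Big(\sigma+\frac{am}2\Big)r<1 .
\end{equation}
Both inequalities hold at $r=n'$, since $\sigma+am/2<1/2$ and $n'\leq2$.

\subsection{A weighted estimate}

Given $\psi_0$, we introduce the weight
\[
w(t,x):=t^{-\sigma}R(t,x)^{-a}.
\]
For $T\leq1$, we call a weak solution with datum $\psi_0$ \emph{admissible on $(0,T)$} if
\[
\int_0^Tw(t,\cdot)\,[\psi(t)]_{n'}\,dt\in L^r(\T^m).
\]
Since $w\geq c$ for $t\leq1$, Lemma~\ref{flux} shows that $J(\psi)$ is then integrable up to $t=0$. For a solution defined only on $(0,T)$, we read $\op(t+\delta)$ in \eqref{har} as $\rho(t+\delta)$.

\begin{lemma}\label{adm}
A weak solution that satisfies \eqref{har} with $q=n'$ for $t<T\leq1$ is admissible on $(0,T)$.
\end{lemma}

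\begin{proof}
Use \eqref{har} with $\delta=(1-a)t/2$, and then \eqref{R2} with $1-a$ in place of $a$. This gives $[\psi(t)]_{n'}\leq Ct^{-\sigma-m/2}R(t)^aR(2t)^{1-a}$. Hence
\[
\big\|w(t)[\psi(t)]_{n'}\big\|_r\leq Ct^{-2\sigma-\frac{am}2}\big(1+\|\rho(2t)\|_r\big)\leq Ct^{-\frac kn-\frac m2(a+\frac1{r'})},
\]
which is integrable by \eqref{ar}.
\end{proof}

\begin{lemma}\label{ws}
There is $T_0\in(0,1]$, independent of $\psi_0$, with the following property. If $T\leq T_0$, every weak solution $\psi_1$ with datum $\psi_0$ that is admissible on $(0,T)$ coincides there with the solution $\psi_2$ of Proposition~\ref{exist}.
\end{lemma}

\begin{proof}
Let $d=\psi_1-\psi_2$, $D=[d]_{n'}$ and $\phi_i=\phi_{\psi_i}$. We have
\[
J(\psi_1)-J(\psi_2)=\Big(b\,d-\big((\phi_1-\phi_2)\psi_1,0\big)\Big)-(\phi_2d,0).
\]
The two solutions have the same marginal, so $[(\phi_1-\phi_2)\psi_1]_1=|\int b^xd\,dy|\leq\omega D$. Thus the first term has $L^1_y$ norm at most $2\omega D$, while the second has $L^{n'}_y$ norm $|\phi_2|D$. Writing $\tau=t-s$, we deduce from \eqref{duh} and \eqref{k2} that, almost everywhere,
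\begin{equation}\label{D}
D(t,x)\leq C\!\int_0^t\!\!\int_{\R^m}\!\tau^{\nu-1}g_{2\tau}(x-x')\big(\omega(x')+\tau^\sigma|\phi_2(s,x')|\big)D(s,x')\,dx'ds .
\end{equation}
We claim that
\begin{equation}\label{claim}
w(t,x)\big(\omega(x')+\tau^\sigma|\phi_2(s,x')|\big)\leq C\,\omega(x')\,w(s,x')\,\e^{|x-x'|^2/16\tau}.
\end{equation}
For the first term on the left, this follows from \eqref{R1}. For the second, let $\delta=\min(s,\tau/2)$. We apply \eqref{phib}, then \eqref{har} with $a\delta/2$ in place of $\delta$, and then \eqref{R2}:
\[
|\phi_2(s,x')|\leq C\omega(x')\delta^{-\sigma}\frac{R(s+a\delta/2,x')}{R(s,x')}\leq C\omega(x')\delta^{-\sigma}\Big(\frac{R(s+\delta,x')}{R(s,x')}\Big)^a .
\]
Now $\tau/\delta\leq2t/s$, and $R(s+\delta,x')\leq R(t,x)\e^{|x-x'|^2/2\tau}$ by \eqref{R1}. Since $a\leq1/8$, this proves \eqref{claim}.

Let $U=\int_0^Tw(t)D(t)\,dt$. Both solutions are admissible, so $U\in L^r(\T^m)$. Multiply \eqref{D} by $w(t,x)$, use \eqref{claim} and \eqref{k3}, and integrate in $t$. We find $U\leq C\K_T(\omega U)$. By \eqref{p1},
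\[
\|U\|_{r,T}\leq C\eta(\sqrt T)\,\|U\|_{r,T},
\]
and $U=0$ as soon as $C\eta(\sqrt T)<1$.
\end{proof}

\subsection{Higher integrability of weak solutions}

\begin{lemma}\label{high}
Let $\psi$ be any weak solution on $(0,T)$ with datum $\psi_0$, where $T\leq1$, and let $0<t_1<t_2<T$. Then $\int_{t_1}^{t_2}[\psi(t)]_{n'}\,dt\in L^r(\T^m)$.
\end{lemma}

\begin{proof}
Here constants may depend on $\psi$, $t_1$ and $t_2$. Let $0\leq\zeta\in C_c^\infty(0,T)$ equal $1$ on $[t_1,t_2]$, and set
\begin{gather*}
u=\int\zeta\psi\,dt,\qquad F=\int\zeta J(\psi)\,dt,\qquad H=\int\zeta'\psi\,dt,\\
I=\int\zeta\,[J(\psi)]_1\,dt,\qquad S(h)=\sup_{x_0}\int_{B(x_0,h)}I\,dx .
\end{gather*}
Then $u\geq0$ and $\Delta u+\dv F+H=0$. By Proposition~\ref{diff}, $[u]_1$ and $[H]_1$ are bounded. Moreover $I\in L^1(\T^m)$, and since $b$ does not depend on time,
\begin{equation}\label{I}
[F]_1\leq I\leq2[bu]_1\leq2\omega[u]_{n'} .
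\end{equation}
Covering $\R^m$ by balls of radius $\sqrt\tau$ gives
\begin{equation}\label{gS}
\|g_{2\tau}*I\|_\infty\leq C\tau^{-m/2}S(\sqrt\tau).
\end{equation}

\textbf{First step: a Morrey bound for $I$.} We have
\[
\e^{h^2\Delta}u=\e^\Delta u+\int_{h^2}^1\e^{\tau\Delta}(\dv F+H)\,d\tau .
\]
By \eqref{k1}, \eqref{k2}, \eqref{gS} and $m-2\nu=m/n'$, it follows that
\begin{equation}\label{Sig}
\sup_x\,[\e^{h^2\Delta}u]_{n'}\leq C\Sigma(h),\qquad\Sigma(h):=1+\int_h^1l^{-\frac m{n'}-1}S(l)\,dl .
\end{equation}
For small $h$, cover $B(x_0,h)\times\T^k$ by balls $B_i$ of radius $2h$, centred on $\{x_0\}\times\T^k$, such that the balls $2B_i$ have bounded overlap. Since $u\geq0$, we have $\e^{h^2\Delta}u\geq ch^{-n}\int_{2B_i}u$ on $B_i$. Lemma~\ref{abp} therefore gives
\[
\|u\|_{L^{n'}(B_i)}\leq C\|\e^{h^2\Delta}u\|_{L^{n'}(B_i)}+C\int_{2B_i}\big(|F|+h|H|\big).
\]
Take the $\ell^{n'}$ norm in $i$, and bound it by the $\ell^1$ norm in the last term. Using \eqref{Sig}, $S(4h)\leq CS(h)$ and $h^{m+1}\leq h^{m/n'}$, we get
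\[
\|u\|_{L^{n'}(B(x_0,h)\times\T^k)}\leq Ch^{m/n'}\Sigma(h)+CS(h).
\]
With \eqref{I} and H\"older's inequality, this yields
\[
S(h)\leq C\eta(h)\big(h^{m/n'}\Sigma(h)+S(h)\big).
\]
Let $\eps>0$. As $S(h)$ is finite, we obtain $S(h)\leq\eps h^{m/n'}\Sigma(h)$ for all small $h$. This means $-h\Sigma'(h)\leq\eps\Sigma(h)$, so $\Sigma(h)\leq C_\eps h^{-\eps}$. Hence $S(h)\leq C_\eps h^{m/n'-\eps}$ for $h\leq1$.

\textbf{Second step: conclusion.} By \eqref{gS}, $\|g_{2\tau}*I\|_\infty\leq C_\eps\tau^{-\nu-\eps/2}$. Interpolation with the $L^1$ bound gives $\|g_{2\tau}*I\|_r\leq C_\eps\tau^{-(\nu+\eps/2)/r'}$. Choose $\eps$ such that $(\nu+\eps/2)/r'<\nu$. By \eqref{duh} with $t_0=t_1$, \eqref{k1} and \eqref{k2},
\[
\int_{t_1}^{t_2}[\psi(t)]_{n'}\,dt\leq C+C\int_0^1\tau^{\nu-1}g_{2\tau}*I\,d\tau,
\]
and the right-hand side belongs to $L^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

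Existence and items (i) and (ii) are given by Proposition~\ref{exist}. Let $\psi$ be any weak solution on $(0,T)$ with datum $\psi_0$, and suppose first that $T\leq T_0$. Fix $0<t_1<t_2<T$. By Young's inequality in time, \eqref{ar} and Lemma~\ref{high},
\[
\int_{t_1}^{t_2}\Big\|\int_{t_0}^{t_2}(t-t_0)^{-\sigma-\frac{am}2}[\psi(t)]_{n'}\,dt\Big\|_r^r\,dt_0\leq C\Big\|\int_{t_1}^{t_2}[\psi(t)]_{n'}\,dt\Big\|_r^r<\infty .
\]
The weight associated with the datum $\psi(t_0)$ is $(t-t_0)^{-\sigma-am/2}\rho(t,x)^{-a}$, and $\rho$ is bounded below on $[t_1,t_2]\times\T^m$. So for almost every $t_0\in(t_1,t_2)$, the solution $\psi(t_0+\cdot)$ is admissible on $(0,t_2-t_0)$. By Lemma~\ref{ws}, it equals the solution of Proposition~\ref{exist} with datum $\psi(t_0)$.

Consequently $\psi$ satisfies \eqref{har} for $t_0<t<t_2$ and $\delta\leq t-t_0$, with a constant independent of $t_0$. Letting $t_0\to0$ and $t_2\to T$, we obtain \eqref{har} for all $0<\delta\leq t<T$. Lemmas~\ref{adm} and~\ref{ws} now show that $\psi$ is the solution of Proposition~\ref{exist} with datum $\psi_0$. Since $T_0$ does not depend on the datum, iteration gives uniqueness for every $T$.

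Finally, (iii) follows from Lemma~\ref{comp} and uniqueness, because a convergent sequence in $L^n$ admits a common function $\eta$.\qed

\section{Regularity and long-time behaviour: Proof of Theorem~\ref{reg}}\label{long}

\subsection{Regularity}

Item (i) is contained in Proposition~\ref{exist}. For (ii), we use the standard Schauder estimate
\[
\Big\|\int_0^h\dv\e^{\tau\Delta}F(\tau)\,d\tau\Big\|_{C^{1+\gamma}}\leq C_\gamma\sup_\tau\|F(\tau)\|_{C^\gamma},
\]
valid for $h\leq1$ and non-integer $\gamma>0$. In this paragraph, ``bounded'' means bounded on every half-line $[t_1,\infty)$, $t_1>0$, uniformly in $\psi_0$. The functions $\rho$ and $1/\rho$ are bounded with all their derivatives. By (i), $J(\psi)$ is bounded in $L^\infty$, so \eqref{duh} on $(t-h,t)$ shows that $\psi$ is bounded in $C^\gamma$ for $\gamma<1$. If $\psi$ is bounded in $C^\gamma$ for a non-integer $\gamma\leq\alpha$, then so is $J(\psi)$, and \eqref{duh} shows that $\psi$ is bounded in $C^{1+\gamma}$. Starting from $\gamma=\alpha-\lfloor\alpha\rfloor$, we reach (ii) in finitely many steps.

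\subsection{Convergence to equilibrium}

We follow the entropy method of \cite{LRS,LMM}. The new point is that the constants depend on $V$ only through $\eta$. We normalize $\int V=0$, and assume at first that $V$ is smooth. Then $\psi$ is smooth and positive for $t>0$.

\textbf{First step: a logarithmic Sobolev inequality.} Write $V=\e^\Delta V-\int_0^1\dv\e^{\tau\Delta}b\,d\tau$. By \eqref{k2}, and by \eqref{p2} with $f=1$ and $\delta=\tau$, we have for $q\geq n$
\[
\sup_x\,[V]_q\leq C+C\int_0^1\tau^{\frac k{2q}-1}\eta(\sqrt\tau)\,d\tau,
\]
with $C$ independent of $q$. The right-hand side is $o(q)$ as $q\to\infty$. Summing the exponential series, we get
\begin{equation}\label{expV}
\sup_x\int_{\T^k}\e^{A|V|}dy\leq C_A\qquad\text{for every }A>0 .
\end{equation}
Hence $[\psi_\infty]_q+[1/\psi_\infty]_q\leq C_q$ for all finite $q$.

Let $\mu_x=\psi_\infty(x,y)\,dy$. Choose $1\leq p_0<2<p_1<p_2$ such that $W^{1,p_0}(\T^k)\subset L^{p_2}(\T^k)$. The H\"older and Sobolev--Poincar\'e inequalities give, for $f$ on $\T^k$ with $\int f\,dy=0$,
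\[
\|f\|_{L^{p_1}(\mu_x)}\leq C\|f\|_{p_2}\leq C\|\nabla f\|_{p_0}\leq C\|\nabla f\|_{L^2(\mu_x)} .
\]
A Sobolev--Poincar\'e inequality with exponent $p_1>2$ implies a logarithmic Sobolev inequality, with a constant depending only on $p_1$ and $C$ (see \cite[Sections 5.1 and 6.2]{BGL}). We apply the latter to the conditional densities $\psi/\rho$. With $v=\log\frac\psi{\rho\psi_\infty}$, it gives
\[
E(t):=\int\psi v\leq C\int\psi|\nabla_yv|^2 .
\]

\textbf{Second step: entropy decay.} Let $\Theta=\phi_\psi-\phi_{\psi_\infty}$. Since $\nabla\log\psi_\infty=-b+(\phi_{\psi_\infty},0)$, we have
\[
\nabla\psi+J(\psi)=\psi\big(\nabla v+(\nabla\log\rho-\Theta,0)\big),\qquad\int\psi\nabla_xv\,dy=\rho\,\Theta .
\]
Jensen's inequality gives $\int\rho|\Theta|^2\leq\int\psi|\nabla_xv|^2$. Therefore
\[
E'=-\int\psi|\nabla v|^2+\int\rho|\Theta|^2-\int\nabla\rho\cdot\Theta\leq-cE+\|\nabla\rho\|_\infty\|\Theta\|_1 .
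\]
For $t\geq1$ we have $\rho\geq c$ and $\|\rho-1\|_{C^1}\leq C\e^{-4\pi^2t}$. Theorem~\ref{main}(ii) and the first step then give $\|\Theta\|_1\leq C$ and $E(1)\leq\int\psi(1)^2/(\rho(1)\psi_\infty)\leq C$. So $E$ decays exponentially. By the Csisz\'ar--Kullback inequality, $\|\psi-\psi_\infty\|_1\leq\sqrt{2E}+\|\rho-1\|_1$, which proves (iii) for smooth $V$.

For $V\in W^{1,n}$, apply this to $V_j=\e^{\Delta/j}V$. The solutions converge by Theorem~\ref{main}(iii). The equilibria converge in $L^1$, since $V_j\to V$ in measure and \eqref{expV} is uniform in $j$.\qed

\section{Optimality of the exponent: Proof of Theorem~\ref{sharp}}\label{cex}

In this section $\T^n$ is identified with $[-\frac12,\frac12)^n$, and constants may depend on $V$ and on the cut-off functions.

\subsection{Non-existence}

Let $m=1$. Choose $\eps\in(0,1)$ with $(1+\eps)p<n$. Let $V(z)=\Upsilon(|z|^2)$, where $\Upsilon$ is smooth, concave and nondecreasing on $(0,\infty)$, equal to $-u^{-\eps/2}$ for small $u$, and constant for $u\geq1/16$. Then $V\in W^{1,p}(\T^n)$. Suppose that $\psi$ is a weak solution on $(0,T)$.

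Let $\kappa=\eps/k$ and $Q=x^2+\kappa|y|^2$. Fix $u_0>0$ so small that, on $\{Q\leq u_0\}$, we have $|z|<1/4$, $V=-|z|^{-\eps}$ and $\eps\kappa|z|^{-\eps}\geq2$.

\textbf{First step: the nonlocal term has a sign.} Let $f=\Phi(Q)$, where $\Phi$ is smooth, convex and nonincreasing on $[0,\infty)$ and vanishes on $[u_0,\infty)$. For fixed $x$, the function $\Upsilon'(|z|^2)$ is nonincreasing in $|y|$, while $\Phi'(Q)$ is nondecreasing in $|y|$. By Chebyshev's inequality, their covariance under $\psi\,dy/\op$ is nonpositive. Thus
\[
\int(\partial_xV-\phi_\psi)\,\partial_xf\,\psi\,dy=4x^2\,\op\ \mathrm{Cov}\big(\Upsilon'(|z|^2),\Phi'(Q)\big)\leq0 .
\]
With $\LL_0=\Delta-\nabla_yV\cdot\nabla_y$, we deduce from \eqref{wf} that, for $0<t_1<t_2<T$,
\begin{equation}\label{sub}
\int f\,d\psi(t_2)-\int f\,d\psi(t_1)\geq\int_{t_1}^{t_2}\!\!\int\psi\,\LL_0f .
\end{equation}

\textbf{Second step: a subsolution.} Let $\chi$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[u_0,\infty)$. Set
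\[
\Gamma(u)=\int_u^\infty\chi(v)\,v^{-\frac{1+\eps}2}dv,\qquad f_s=\Gamma(Q+s)\quad(s\geq0).
\]
We have $\Gamma''(u)\geq\frac{1+\eps}{2u}|\Gamma'(u)|$, $|\nabla Q|^2\geq4x^2$ and $\Delta Q=2(1+\eps)$. Hence, for $z\neq0$,
\[
\LL_0f_s\geq2|\Gamma'(Q+s)|\Big((1+\eps)\Big(\frac{x^2}{Q+s}-1\Big)+\frac{\eps\kappa|y|^2}{|z|^{2+\eps}}\Big).
\]
This has two consequences. First, $\LL_0f_s\geq-4|\Gamma'(Q)|\geq-C|\nabla V|$, uniformly in $s$. Second, $\LL_0f_0\geq0$, because $1-x^2/Q\leq|y|^2/|z|^2$. In addition, $|\nabla Q|^2\geq4\kappa Q$ and the monotonicity of $\chi$ give $|\nabla f_0|\geq c\chi(Q)\geq c'f_0$. So for every integer $\ell\geq2$,
\[
\LL_0(f_s^\ell)\geq-C_\ell|\nabla V|,\qquad\LL_0(f_0^\ell)\geq c\,\ell(\ell-1)f_0^\ell,
\]
with $c$ independent of $\ell$.

\textbf{Third step: conclusion.} Apply \eqref{sub} to $f_s^\ell$ with $s>0$, and let $s\to0$. Fatou's lemma applies because $|\nabla V|\psi$ is integrable on $(t_1,t_2)\times\T^n$. We find that $Y(t)=\int f_0^\ell\,d\psi(t)$ satisfies $Y'\geq c\,\ell(\ell-1)Y$ in the sense of distributions. Hence
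\[
Y(t_1)^{1/\ell}\leq\e^{-c(\ell-1)(t_2-t_1)}\|f_0\|_\infty .
\]
Letting $\ell\to\infty$ shows that, for every $t_1$, the measure $\psi(t_1)$ vanishes on the neighbourhood $\{f_0>0\}$ of the origin. But then $\psi$ solves a linear equation with bounded drift, so it is strictly positive. This contradiction proves (i).

\subsection{Non-uniqueness}

We break a reflection symmetry, as is done for linear equations with supercritical drift in \cite{Zhao}. The additional task here is to control $\phi_\psi$. Let $y_1$ be the first coordinate of $y$, and
\[
V(z)=\chi_0(|z|)\log^2(|z|+|y_1|),
\]
where $\chi_0$ is smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Near the origin $|\nabla V|\leq C|z|^{-1}\log(1/|z|)$, so $V\in W^{1,p}$ for all $p<n$.

\textbf{First step: approximation.} Let $N$ be smooth and positive on $\R^n\setminus\{0\}$, homogeneous of degree one, and equal to $|y|$ on $\{|x|\leq|y|\}$. Put $L=\log(1/N)$. Consider a weak solution $\psi$ for a force with $|b|\leq|\nabla V|$, and let $\LL=\Delta-(b-(\phi_\psi,0))\cdot\nabla$. At points near the origin where $b=\nabla V$ and $y_1\neq0$, we have
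\begin{equation}\label{LN}
\LL|y_1|=\frac2{|z|}\log\frac1{|z|+|y_1|}\geq\frac{c_0L}N,\qquad|\LL N|\leq\frac{C_0L}N,\qquad|\nabla N|\leq C_0,
\end{equation}
with $c_0,C_0$ independent of $b$ and $\psi$. Indeed, $\nabla_xN$ vanishes unless $|x|\geq|y|$, and in that region $|\phi_\psi|\leq\sup_y|\nabla V(x,y)|\leq CL/N$.

Let $D=|y_1|+\frac{c_0}{2C_0}N$, which is comparable to $N$. By \eqref{LN}, $D\,\LL D\geq cL$. So if $N_0$ is small, then at the same points with $N<N_0$,
\begin{equation}\label{LD}
\gamma^{-1}\LL D^\gamma=D^{\gamma-2}\big(D\,\LL D-(1-\gamma)|\nabla D|^2\big)\geq D^{\gamma-2},\qquad0<|\gamma|\leq1 .
\end{equation}

Let $z_j$ be the point with $y_1=1/j$ and all other coordinates zero. For large $j$, let $\psi_j$ be the solution with datum $\delta_{z_j}$ and bounded force $b_j=\mathbf 1_{\{D>j^{-2}\}}\nabla V$, and let $\LL$ be the corresponding operator. Suppose that $f$ is locally the maximum of finitely many smooth functions. Its distributional Laplacian dominates its pointwise Laplacian, so mollification in \eqref{wf} gives
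\begin{equation}\label{test}
\int f\psi_j(t)\geq f(z_j)+\int_0^t\!\!\int\psi_j\,\LL f .
\end{equation}
Let $\Omega_j=\{D>j^{-2},\,N<N_0\}$. Let $\chi$ be a smooth function of $N$ with values in $[0,1]$, equal to $1$ for $N\leq N_0/2$ and supported in $\{N<N_0\}$. By \eqref{LN}, $\LL\chi$ is bounded. Taking $f=\chi\max(D,j^{-2})^\gamma$ in \eqref{test} and using \eqref{LD}, we get, uniformly in $j$,
\begin{equation}\label{mom}
\int_0^T\!\!\int_{\Omega_j}N^{\gamma-2}\psi_j\leq C_\gamma(1+T),\qquad0<\gamma\leq1 .
\end{equation}

\textbf{Second step: the mass stays in $\{y_1>0\}$.} Let $\theta=y_1/N$ and $P=\theta L$. On $\Omega_j\cap\{y_1>0\}$, \eqref{LN} gives
\[
\LL P\geq\big(c_0L^2-C\theta L^2-CL\big)N^{-2},\qquad|\nabla P|\leq CL/N .
\]
We have $\LL\e^{-\eps P}=\eps\e^{-\eps P}(\eps|\nabla P|^2-\LL P)$. If $N_0$, $\theta_0$ and $\eps$ are chosen small, this is nonpositive where $\theta\leq\theta_0$. Where $\theta>\theta_0$, it is at most $CN^{\eps\theta_0-2}L^2\leq CN^{\gamma-2}$, with $\gamma=\eps\theta_0/2$. Now let
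\[
f=\chi\max\big(0,\,1-\e^{-\eps P}-j^{-2}D^{-1}\big).
\]
Then $0\leq f\leq1$, $f$ vanishes outside $\Omega_j\cap\{y_1>0\}$, and $f(z_j)\to1$. Since $\LL D^{-1}\leq0$ on $\Omega_j$ by \eqref{LD}, we have $\LL f\geq-CN^{\gamma-2}\mathbf 1_{\Omega_j}$. We combine \eqref{test}, H\"older's inequality, and \eqref{mom} with $\gamma/2$ in place of $\gamma$. For $t\leq1$, this gives
\begin{equation}\label{side}
\int_{\{y_1>0\}}\psi_j(t)\geq1-o(1)-Ct^{\gamma/(4-\gamma)}\qquad\text{as }j\to\infty .
\end{equation}

\textbf{Third step: passage to the limit.} By \eqref{mom} with $\gamma=1/4$, we have $\int_0^T\!\int|b_j|^{3/2}\psi_j\leq C_T$. In particular, the fluxes are bounded in $L^1((0,T)\times\T^n)$. The integral in \eqref{duh} is their space-time convolution with a fixed integrable kernel, so $(\psi_j)$ is relatively compact in that space. Along a subsequence, $\psi_j\to\psi$ in $L^1((0,T)\times\T^n)$ for all $T$.

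The set $\{|\nabla V|>A\}$ contributes at most $C_TA^{-1/2}$ to $\int_0^T\!\int|b_j|\psi_j$. Hence $b_j\psi_j\to\psi\nabla V$ in $L^1$. All the $\psi_j$ have the same marginal $\rho$. Denoting their conditional expectations by $\phi_j$, we thus have $\rho\phi_j\to\rho\phi_\psi$ in $L^1$, and
\[
\int_0^T\!\|\phi_j\psi_j-\phi_\psi\psi\|_1\,dt\leq\int_0^T\!\!\int_{\T^m}\big(\rho|\phi_j-\phi_\psi|+|\phi_\psi|\,[\psi_j-\psi]_1\big)\longrightarrow0 .
\]
For the last term we used $[\psi_j-\psi]_1\leq2\rho$ and dominated convergence. So \eqref{wf} with $t_0=0$ passes to the limit, and $\psi$ is a weak solution with force $\nabla V$ and datum $\delta_0$.

Its image under $y_1\mapsto-y_1$ is another such solution. By \eqref{side}, $\psi(t)$ gives mass more than $1/2$ to $\{y_1>0\}$ for almost every small $t$. The two solutions are therefore distinct, which proves (ii).\qed

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

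\subsection{Proof of Lemma~\ref{hls}}

Let $1/\tilde r=1/r+1/n<1$. Partition $\R^m$ into cubes $Q_i$, $i\in\mathbb Z^m$, of side $\sqrt\delta$, centred at $x_0+i\sqrt\delta$. H\"older's inequality gives
\[
\|\omega f\|_{L^{\tilde r}(Q_i)}\leq C\eta(\sqrt\delta)\,\delta^{\frac m{2r}}\|f\|_{r,\delta}.
\]
The kernel of $\K_\delta$ is at most $C|x|^{\frac mn-m}\e^{-|x|^2/32\delta}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|x|^{\frac mn-m}$ maps $L^{\tilde r}(\R^m)$ to $L^r(\R^m)$. Hence
\[
\|\K_\delta(\omega f)\|_{L^r(B(x_0,\sqrt\delta))}\leq C\sum_i\e^{-c|i|^2}\|\omega f\|_{L^{\tilde r}(Q_i)},
\]
which gives \eqref{p1}. Inequality \eqref{p2} follows from H\"older's inequality on each cube, since for $\tau\leq\delta$,
\[
\sum_i\|g_{4\tau}(x_0-\cdot)\|_{L^{\tilde r'}(Q_i)}\leq C\tau^{-\frac m{2\tilde r}}=C\tau^{-\nu-\frac m{2r}} .
\]

\subsection{Proof of Lemma~\ref{abp}}

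We use the Monge--Amp\`ere duality argument behind \cite{BKR}. By scaling, we may assume that $B$ is the unit ball $B_1$. Let $f$ be smooth and positive on $\overline{B_3}$. By \cite{CNS}, there is a convex $\varphi\in C^\infty(\overline{B_3})$ with $\det D^2\varphi=f^n$ in $B_3$ and $\varphi=0$ on $\partial B_3$. Aleksandrov's maximum principle \cite[Lemma~9.2]{GT} gives $|\varphi|\leq C\|f\|_{L^n(B_3)}$. By convexity, $|\nabla\varphi|$ obeys the same bound on $B_2$. The arithmetic-geometric mean inequality gives $\Delta\varphi\geq nf$.

Test the equation with $\chi\varphi$, where $0\leq\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Since $u\geq0$,
\[
n\int_{B_1}fu\leq\int\chi u\,\Delta\varphi\leq C\|f\|_{L^n(B_3)}\int_{B_2}\big(u+|F|+|H|\big).
\]
By approximation and Fatou's lemma, the inequality between the outer terms extends to all nonnegative $f\in L^n(B_3)$. The lemma follows by duality.

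\end{document}
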